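# The Dunkl oscillator for an arbitrary reflection group: the finite-dimensional irreducible representations of the symmetry algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genest, Ismail, Vinet and Zhedanov constructed one series of irreducible representations of the symmetry algebra of the planar Dunkl oscillator, for the group $\mathbb Z_2^2$ and couplings greater than $-1/2$. Here all finite-dimensional irreducible representations of the symmetry algebra are classified, in every dimension $n\ge2$, for every finite real or complex reflection group and for all complex couplings. Each one is either an energy level of an irreducible lowest or highest weight module of the rational Cherednik algebra, or a member of a continuous series in which the energy is not quantized. The continuous series is constructed explicitly, and the energies to be removed from it are given by a closed character formula. Complete reducibility is shown to hold exactly at regular couplings. For the Schwinger–Dunkl algebra $sd(2)$, all finite-dimensional irreducible representations are written down, together with the Jordan form of $J_2$.

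## 1. Introduction

The planar Dunkl oscillator is superintegrable, and its symmetries generate the Schwinger–Dunkl algebra $sd(2)$ [2]. In [1], each eigenspace of the Hamiltonian was shown to be an irreducible $sd(2)$-module when $\mu_x,\mu_y>-1/2$. These modules were described in three bases, and the generator $J_2$ was diagonalized on them. The present work determines *all* finite-dimensional irreducible representations of the symmetry algebra, with no restriction on the couplings, the group or the dimension.

### 1.1. The Dunkl oscillator model

Let $\mathfrak h$ be a complex vector space of dimension $n\ge2$, let $W\subset GL(\mathfrak h)$ be a finite group, and let $\mathcal S$ be the set of reflections in $W$. For $s\in\mathcal S$, let $\alpha_s\in\mathfrak h^*$ be an eigenvector of $s$ with eigenvalue $\omega_s\neq1$. The couplings are given by a conjugation-invariant function $\mu:\mathcal S\to\mathbb C$.

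The rational Cherednik algebra $H$ is generated by $W$, the creation operators $x\in\mathfrak h^*$ and the annihilation operators $y\in\mathfrak h$, with relations
$$
\begin{gathered}
wxw^{-1}=w(x),\qquad wyw^{-1}=w(y),\qquad [x,x']=[y,y']=0,\\
[y,x]=\langle x,y\rangle+\sum_{s\in\mathcal S}\mu_s\langle x-s(x),y\rangle\, s .
\end{gathered}\tag{1}
$$
Two standard facts will be used [4, 5]. First, multiplication is a linear isomorphism $\mathbb C[\mathfrak h]\otimes\mathbb CW\otimes\operatorname{Sym}\mathfrak h\to H$, and likewise in the opposite order (PBW). Second, if $\mathcal D$ is the algebra of differential operators on $\mathfrak h$ with rational coefficients, then $H$ embeds in $\mathcal D\rtimes W$ through the Dunkl operators
$$
y=\partial_y-\sum_{s\in\mathcal S}\mu_s\frac{\langle\alpha_s,y\rangle}{\alpha_s}\,s. \tag{2}
$$

In dual bases $x_i,y_i$, the Hamiltonian is
$$
\mathcal H=\sum_i x_iy_i+\frac n2+\sum_{s\in\mathcal S}\mu_s s .
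$$
In the realization (2) it equals $\sum_i x_i\partial_i+n/2$. Hence $[\mathcal H,x]=x$, $[\mathcal H,y]=-y$ and $[\mathcal H,w]=0$.

When $W$ is real, let $q_i$ be orthonormal coordinates and $D_i$ the Dunkl derivatives. The operators $(q_i-D_i)/\sqrt2$ and $(q_i+D_i)/\sqrt2$ then satisfy the relations of $x_i$ and $y_i$, and $\mathcal H$ becomes the oscillator Hamiltonian $\frac12\sum_i(q_i^2-D_i^2)$.

### 1.2. The main object: the symmetry algebra $U$

Write $H=\bigoplus_{k\in\mathbb Z}H_k$, where $\operatorname{ad}\mathcal H$ acts on $H_k$ by $k$. The *symmetry algebra* is the centralizer $U=H_0$ of $\mathcal H$. It is generated by $W$ and the products $x_iy_j$. For $W=\mathbb Z_2^2$, it is the image of $sd(2)$ in its oscillator realization.

Call an $H$-module $X$ *admissible* if $\mathcal H$ is diagonalizable on it with finite-dimensional eigenspaces $X_\lambda$. These eigenspaces, the *levels* of $X$, are $U$-modules.

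For $\tau\in\operatorname{Irr}W$, let $M^+(\tau)=\mathbb C[\mathfrak h]\otimes\tau$ be the $H$-module induced from $\tau$ with $\mathfrak h\tau=0$. Let $M^-(\tau)=\operatorname{Sym}\mathfrak h\otimes\tau$ be the one induced with $\mathfrak h^*\tau=0$. These modules are admissible, have finite length, and have unique irreducible quotients $L^\pm(\tau)$ [8]. The lowest energy in $M^+(\tau)$ is
$$
\epsilon(\tau)=\frac n2+\sum_{s\in\mathcal S}\mu_s\frac{\operatorname{tr}(s|\tau)}{\dim\tau}.
$$

A further family of $U$-modules is attached to lines $\ell\subset\mathfrak h$. Fix a $W$-invariant Hermitian form, and use the following notation:

- $\mathfrak h'=\ell^\perp$, and $z\in\mathfrak h^*$ is a nonzero linear form vanishing on $\mathfrak h'$;
- $G\subset W$ is the stabilizer of $\ell$, and $\chi$ is the character by which $G$ acts on $z$;
- $T=\operatorname{Hom}(\ell,\mathfrak h')$, and $\mathcal S_\ell$ is the set of reflections fixing $\ell$ pointwise;
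- $H_\ell$ is the algebra (1) with $(G,T,\mathcal S_\ell)$ in place of $(W,\mathfrak h,\mathcal S)$. Here $G$ need not act faithfully on $T$.

If $H_\ell$ has a nonzero finite-dimensional module, then $\ell$ is an intersection of mirrors. Otherwise some nonzero vector of $T$ would be fixed by $\mathcal S_\ell$, and (1) would express the identity as a commutator. Only finitely many lines therefore matter.

For each finite-dimensional irreducible $H_\ell$-module $E$ and each $\lambda\in\mathbb C$, Section 3 gives a $U$-module $I(\ell,E,\lambda)$ of dimension $[W:G]\dim E$, on which $\mathcal H=\lambda$. Define virtual characters of $W$ by
$$
\Theta_k=\sum_{i=0}^{n-1}(-1)^i\operatorname{Ind}_G^W\big(E\otimes\chi^k\otimes\Lambda^iT^*\big),\qquad k\in\mathbb Z,
$$
and define the set of *exceptional energies*
$$
\Sigma(\ell,E)=\{\epsilon(\tau)-k\ :\ k\in\mathbb Z,\ \tau\in\operatorname{Irr}W,\ \langle\Theta_k,\tau\rangle\ne0\}. \tag{3}
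$$
Since $\Theta_k$ is periodic in $k$, this set is a finite union of arithmetic progressions.

**Theorem 1.** *For every $W$ and every $\mu$, the following is a complete list, without repetitions, of the finite-dimensional irreducible $U$-modules:*

*(a) the nonzero levels of the modules $L^+(\tau)$;*

*(b) the nonzero levels of the infinite-dimensional modules $L^-(\tau)$;*

*(c) the modules $I(\ell,E,\lambda)$, with $(\ell,E)$ taken up to $W$-conjugacy and $\lambda\in\mathbb C\setminus\Sigma(\ell,E)$.*

Call $\mu$ *regular* if all the modules $M^\pm(\tau)$ are irreducible. For real $W$, this is the familiar condition that the Hecke algebra be semisimple [8, 15].

**Theorem 2.** *All finite-dimensional $U$-modules are completely reducible if and only if $\mu$ is regular. In that case the irreducible ones are exactly the levels $\operatorname{Sym}^k\mathfrak h^*\otimes\tau$ and $\operatorname{Sym}^k\mathfrak h\otimes\tau$, for $k\geq0$ and $\tau\in\operatorname{Irr}W$.*

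The modules of [1] form the part of (a) with $W=\mathbb Z_2^2$ and $\tau$ trivial. Family (c) already occurs in the range of couplings considered there, for instance at $\mu_x=3/2$.

### 1.3. Earlier work

The symmetry algebra for $\mathbb Z_2^3$ was introduced in [3]. For Coxeter groups, $U$ was defined by Feigin and Hakobyan [6], who found its relations and a basis. Bellamy, Feigin and Hird [7] determined its centre and homological properties, and studied the simple modules of its classical limit. Bellamy and Martino [10] studied the closely related sheaf of Cherednik algebras on $\mathbb P(\mathfrak h)$. That energy levels give irreducible modules is a standard observation, recalled in Lemma 3. To our knowledge, no classification of the finite-dimensional irreducible $U$-modules for general $W$ and $\mu$ has been given before.

Several ideas are borrowed:

- The alternative in Lemma 4 is modelled on the theory of weight modules of Fernando and Mathieu [12].
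- Lemma 5 is an algebraic form, along a line, of the completion isomorphism of Bezrukavnikov and Etingof [9].
- The homotopy identity (9) is the one used by Dunkl, de Jeu and Opdam [13].

Lowest weight modules with a given support were described through generalized Hecke algebras by Losev and Shelley-Abrahamson [11]. For Coxeter groups, they find the parameters by calculations inside the Hecke algebra of $W$. Formula (3) concerns the same rank-one degeneration and uses only characters of finite groups.

### 1.4. Outline

Section 2 relates $U$-modules to energy levels. In Section 3 the continuous series is constructed, and in Section 4 its exceptional energies are computed. Theorems 1 and 2 are proved in Section 5. Section 6 treats the plane, first for all dihedral groups and then for the abstract algebra $sd(2)$.

## 2. The energy levels

In this section the problem is transferred from $U$ to $H$.

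The substitution $(x,y)\mapsto(y,-x)$ turns (1) into the same relations for $\mathfrak h^*$, with couplings $-\omega_s\mu_s$, and turns $\mathcal H$ into $-\mathcal H$. Statements about creation operators therefore have mirror images for annihilation operators. By PBW,
$$
H_k=\operatorname{Sym}^k(\mathfrak h^*)\,U,\qquad H_{-k}=\operatorname{Sym}^k(\mathfrak h)\,U\qquad(k\ge0). \tag{4}
$$

**Lemma 3.** *Consider pairs $(L,\lambda)$, where $L$ is an irreducible admissible $H$-module and $L_\lambda\neq0$. The map $(L,\lambda)\mapsto L_\lambda$ is a bijection, up to isomorphism, onto the finite-dimensional irreducible $U$-modules.*

*Proof.* If $0\ne\psi\in L_\lambda$, then $H\psi=L$, so $U\psi=L_\lambda$. Hence $L_\lambda$ is irreducible, and $L$ is a quotient of $H\otimes_UL_\lambda$.

Conversely, let $V$ be a finite-dimensional irreducible $U$-module. The central element $\mathcal H$ acts on it by a scalar $\lambda$. By (4), the module $H\otimes_UV$ is admissible, with levels $H_k\otimes_UV$ at the energies $\lambda+k$. A submodule is proper exactly when its level $\lambda$ vanishes. So there is a unique irreducible quotient $L$, and $L_\lambda=V$. ∎

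Suppose that $\operatorname{ad}a$ is locally nilpotent on an algebra. In any module, the vectors killed by a power of $a$ then form a submodule, because $a^mh=\sum_j\binom mj(\operatorname{ad}a)^j(h)\,a^{m-j}$.

This applies to every $W$-invariant $f\in\mathbb C[\mathfrak h]$, since $\operatorname{ad}f$ lowers the order of operators in the realization (2). By symmetry, it applies to every $W$-invariant $g\in\operatorname{Sym}\mathfrak h$. On an irreducible $H$-module, each such invariant is thus either injective or locally nilpotent.

**Lemma 4.** *Let $L$ be an irreducible admissible module that is not of the form $L^\pm(\tau)$. Then some homogeneous invariant $f\in\mathbb C[\mathfrak h]^W$ of positive degree is bijective on $L$.*

*Proof.* Suppose that all such invariants are locally nilpotent. Each $x\in\mathfrak h^*$ is a root of $\prod_w(\xi-w(x))$, so it is locally nilpotent as well. Some level then contains a nonzero vector killed by $\mathfrak h^*$, and $L\cong L^-(\tau)$ for some $\tau$. This is excluded, so some $f$ is injective.

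By symmetry, some homogeneous invariant $g\in\operatorname{Sym}\mathfrak h$ of positive degree is injective. After taking powers, $f$ and $g$ have the same degree $p$. Then $\dim L_\lambda\le\dim L_{\lambda+p}\le\dim L_\lambda$ for every $\lambda$, so $f$ is bijective. ∎

## 3. The continuous series

In this section the modules $I(\ell,E,\lambda)$ are constructed. We then show that the modules of Lemma 4 all come from this construction.

Fix a line $\ell$. Choose coordinates so that $x_1,\dots,x_{n-1}$ vanish on $\ell$ and $x_n=z$.

### 3.1. Localization along a line

Introduce
$$
\tilde y=\partial_y-\sum_{s\in\mathcal S_\ell}\mu_s\frac{\langle\alpha_s,y\rangle}{\alpha_s}s,\qquad
\delta=\prod_{w\in G}w\Big(z\prod_{s\notin\mathcal S_\ell}\alpha_s\Big).
$$
The $\tilde y$ are Dunkl operators for $G$, so they commute. The polynomial $\delta$ is homogeneous, $G$-invariant and nonzero on $\ell$.

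Let $B\subset\mathcal D\rtimes G$ be the algebra generated by $\mathfrak h^*$, $G$, the $\tilde y$ and $\delta^{-1}$. Comparison with (2) gives
$$
y=\tilde y-\sum_{s\notin\mathcal S_\ell}\mu_s\omega_s\langle\alpha_s,y\rangle\, s\,\alpha_s^{-1}. \tag{5}
$$
This identity has two consequences. First, the free right $B$-module $\mathcal P=\bigoplus_{w\in W/G}wB\subset\mathcal D\rtimes W$ is stable under left multiplication by $H$. Second, $\tilde y\delta\in H$, so $B$ is generated by $H\cap B$ and $\delta^{-1}$.

The operator $\operatorname{ad}\delta$ is locally nilpotent on $B$. Let $A\subset B$ be any subalgebra that contains $\delta$ and generates $B$ together with $\delta^{-1}$. Then $B$ is the Ore localization $A[\delta^{-1}]$. Hence an $A$-module on which $\delta$ is bijective is a $B$-module in a unique way.

For an $H$-module $X$, let $X^{\ell}$ be the space of vectors killed by a power of the ideal of $\ell$. Say that $X$ is *localized on $\ell$* if $X=\bigoplus_{\ell'\in W\ell}X^{\ell'}$ and $z$ is bijective on $X^\ell$. Every homogeneous polynomial that is nonzero on $\ell$ is then bijective on $X^\ell$.

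The following criterion will be used. Let $f$ be a homogeneous $W$-invariant of positive degree that is nonzero on $\ell$. Then $X$ is localized on $\ell$ if and only if $f$ is bijective on $X$ and every vector is killed by a power of the ideal of the union of the lines $w\ell$. This follows from the Chinese remainder theorem, since these lines are disjoint in $\{f\neq0\}$.

**Lemma 5.** *(i) Let $Y$ be a $B$-module on which $x_1,\dots,x_{n-1}$ are locally nilpotent. Then $X=\mathcal P\otimes_BY$ is localized on $\ell$, and $X^\ell=1\otimes Y$.*

*(ii) Let $X$ be localized on $\ell$. Then $H\cap B$ preserves $X^\ell$, its action there extends uniquely to $B$, and $X\cong\mathcal P\otimes_BX^\ell$.*

*Proof.* (i) We have $X=\bigoplus_{w\in W/G}w\otimes Y$. On $w\otimes Y$, a linear form is locally nilpotent if it vanishes on $w\ell$, and is bijective otherwise. Hence $w\otimes Y=X^{w\ell}$.

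(ii) The homogeneous $G$-invariant polynomials vanishing on $\ell$ have common zero set $\ell$. So $X^\ell$ consists of the vectors on which all of them act nilpotently. Their adjoint actions on $H\cap B$ are locally nilpotent, so $H\cap B$ preserves $X^\ell$. As $\delta$ is bijective on $X^\ell$, the action extends to $B$.

The map $w\otimes\psi\mapsto w\psi$ is a bijection $\mathcal P\otimes_BX^\ell\to X$ that commutes with $W$ and $\mathfrak h^*$. Multiplying (5) on the right by $\delta$ gives an identity in $H$. Applying it to $\delta^{-1}\psi\in X^\ell$ shows that the map intertwines the action of $y$ on $1\otimes X^\ell$. By $W$-equivariance, it does so everywhere. ∎

### 3.2. Construction of the modules

For $j<n$, put $u_j=x_j/z$ and $v_j=z\tilde y_j$. These operators span copies of $T^*$ and $T$. They commute with $z$, because $\mathcal S_\ell$ fixes $z$.

Together with $G$, they satisfy the relations of $H_\ell$. The ordered monomials in $u_j$, $v_j$ and $w\in G$ have independent symbols, so $H_\ell$ is identified with a subalgebra of $B$. Its Hamiltonian is $\mathcal H_\ell=\sum_{j<n}x_j\partial_j+(n-1)/2$, and therefore
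$$
\tilde y_n=\partial_z=z^{-1}\big(\mathcal H-\tfrac12-\mathcal H_\ell\big).
$$

It follows that the algebra generated by $\mathfrak h^*$, $z^{-1}$, $G$ and the $\tilde y$ is
$$
B^\circ=\bigoplus_{k\in\mathbb Z}z^kH_\ell[\mathcal H].
$$
Here $\mathcal H$ commutes with $H_\ell$. It is also a free variable over $H_\ell$, since conjugation by $z^{|G|}$ fixes $H_\ell$ and shifts $\mathcal H$.

Let $E$ be a finite-dimensional $H_\ell$-module, and let $\mathcal H$ act on it by $\lambda$. The induced $B^\circ$-module is $Y(E,\lambda)=\bigoplus_kz^kE$, with
$$
\begin{aligned}
x_j\,z^ke&=z^{k+1}u_je, & \tilde y_j\,z^ke&=z^{k-1}v_je\qquad(j<n),\\
w\,z^ke&=\chi(w)^kz^kwe, & \tilde y_n\,z^ke&=z^{k-1}\big(\lambda+k-\tfrac12-\mathcal H_\ell\big)e.
\end{aligned}\tag{6}
$$
The $u_j$ are nilpotent on $E$, because $[\mathcal H_\ell,u_j]=u_j$. So $\delta$ is bijective on $Y(E,\lambda)$, which is therefore a $B$-module. A submodule is stable under $\mathcal H$ and $z^{\pm1}$, so it has the form $Y(E',\lambda)$ for a submodule $E'\subset E$.

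We define
$$
F(\ell,E,\lambda)=\mathcal P\otimes_BY(E,\lambda),\qquad I(\ell,E,\lambda)=F(\ell,E,\lambda)_\lambda .
$$
Formulas (5) and (6) give the matrices of all the symmetry generators on $I(\ell,E,\lambda)$. As a $W$-module, the level $\lambda+k$ of $F(\ell,E,\lambda)$ is $\operatorname{Ind}_G^W(E\otimes\chi^k)$. Moreover, $F(\ell,E,\lambda)\cong F(\ell,E\otimes\chi^k,\lambda+k)$.

**Proposition 6.** *Let $L$ be an irreducible admissible module that is not of the form $L^\pm(\tau)$, and suppose that $L_\lambda\ne0$. Then $L\cong F(\ell,E,\lambda)$ for some line $\ell$ and some irreducible $E$.*

*Proof.* Take $f$ as in Lemma 4, of degree $p$. The degree zero part of $\mathbb C[\mathfrak h][f^{-1}]$ is the coordinate ring of $\{f\ne0\}\subset\mathbb P(\mathfrak h)$. It acts on the finite-dimensional space $L_\lambda$, so it has a common eigenvector $\psi$. The eigenvalue is evaluation at a line $\ell$ on which $f\neq0$.

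Let $h$ be a homogeneous polynomial vanishing on $\ell$. Then $h^pf^{-\deg h}\psi=0$, so $h$ acts nilpotently on $\psi$. Thus the homogeneous $W$-invariants vanishing on $\ell$ are not injective on $L$, and so they are locally nilpotent. Their common zero set is the union of the lines $w\ell$. By the criterion of Section 3.1, $L$ is localized on $\ell$.

By Lemma 5, $L^\ell$ is a $B$-module and $L\cong\mathcal P\otimes_BL^\ell$. The spectrum of $\mathcal H$ on $L$ lies in $\lambda+\mathbb Z$. Hence $L^\ell=\bigoplus_kz^kE=Y(E,\lambda)$, where $E=L^\ell\cap L_\lambda$ is a finite-dimensional $H_\ell$-module. A nonzero proper submodule of $E$ would give one of $L$, so $E$ is irreducible. ∎

## 4. The exceptional energies

Throughout this section, $E$ is irreducible and $F=F(\ell,E,\lambda)$. The reducibility of $F$ is first expressed through a determinant. The zeros of that determinant are then located by means of a Koszul complex.

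### 4.1. The lowering determinant

Choose a homogeneous $W$-invariant $g\in\operatorname{Sym}\mathfrak h=\mathbb C[\mathfrak h^*]$ of degree $p>0$ with $g(z)\ne0$. Use the bases $w\otimes z^ke$, where $w$ runs over fixed coset representatives and $e$ over a basis of $E$.

By (5) and (6), the matrix of $y:F_{\lambda+k}\to F_{\lambda+k-1}$ is a sum of two terms. One is the diagonal matrix with entries $(\lambda+k)\langle w(z),y\rangle$. The other is independent of $\lambda$ and depends on $k$ only modulo $|G|$.

The matrix of $g$ is therefore a polynomial in $\lambda+k$ with leading term $g(z)(\lambda+k)^p\,\mathbb I$. Hence
$$
\det\big(g:F_{\lambda+k}\to F_{\lambda+k-p}\big)=b_k(\lambda+k),
$$
where $b_k$ is a nonconstant polynomial depending only on $k$ modulo $|G|$. In particular, for each $\lambda$, only finitely many of the numbers $b_k(\lambda+k)$ vanish.

**Lemma 7.** *Every nonzero submodule of $F$ contains $F_{\lambda+k}$ for all large $k$. The module $F$ is irreducible if and only if $b_k(\lambda+k)\neq0$ for all $k$.*

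*Proof.* Let $L\subset F$ be a nonzero submodule, and let $f$ be a homogeneous invariant of positive degree that is nonzero on $\ell$. Let $L'$ be the set of vectors that some power of $f$ sends into $L$.

Then $L'$ is a submodule on which $f$ is bijective, so it is localized on $\ell$. By Lemma 5, $(L')^\ell$ is a nonzero submodule of the irreducible $B$-module $Y(E,\lambda)$. Hence $L'=F$. A single power of $f$ thus maps the levels $F_{\lambda+k}$ with $0\le k<\deg f$ into $L$. Since $f$ is bijective on $F$, the first assertion follows.

If no $b_k(\lambda+k)$ vanishes, then $g$ is bijective, and $L$ contains all the lower levels as well. Conversely, $g$ is always injective on all sufficiently low levels, so it is not locally nilpotent. If $F$ is irreducible, $g$ must therefore be injective. ∎

### 4.2. The Koszul complex

Repeat the construction of $F$ over $\mathbb C[[t]]$, with $\lambda$ replaced by $\lambda+t$. The result is a module $\hat F=\bigoplus_k\hat F_k$. Each $\hat F_k$ is free over $\mathbb C[[t]]$, reduces to $F_{\lambda+k}$ at $t=0$, and has $\mathcal H=\lambda+k+t$.

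The operator $g$ is injective on $\hat F$. Its cokernel $Q=\bigoplus_kQ_k$ satisfies
$$
\dim_{\mathbb C}Q_{k-p}=\operatorname{ord}_{t=0}\,b_k(\lambda+k+t). \tag{7}
$$
So $Q$ is finite-dimensional. By Lemma 7, it vanishes exactly when $F$ is irreducible.

For $X=\hat F$ or $X=Q$, consider the complex of $W$-modules
$$
K_k^i(X)=X_{k-i}\otimes\Lambda^i\mathfrak h^*,\qquad d=\sum_jy_j\otimes(x_j\wedge\cdot).
$$
Let $\kappa_k(X)$ be the alternating sum of its cohomology groups, viewed as a virtual character of $W$.

**Lemma 8.** *The cohomology of $K_k(\hat F)$ is finite-dimensional over $\mathbb C$, and*
$$
\kappa_k(\hat F)=-\sum_{\tau:\ \epsilon(\tau)=\lambda+k}\langle\Theta_k,\tau\rangle\,\tau. \tag{8}
$$

*Proof.* Write $K^i=K_k^i(\hat F)$. Introduce the second differential $d^*=\sum_jx_j\otimes\iota_j$, where $\iota_j$ is contraction with $y_j$. Then
$$
dd^*+d^*d=\sum_jx_jy_j\otimes1+\sum_{j,l}[y_j,x_l]\otimes(x_j\wedge\iota_l).
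$$
Since $1-s$ has rank one on $\mathfrak h^*$, its extension to $\Lambda\mathfrak h^*$ as a derivation equals $1-\Lambda(s)$. By (1), the last sum therefore acts on $K^i$ as $i+\sum_s\mu_s\,s\otimes(1-s)$. It follows that on the $\tau$-isotypic component of $K$,
$$
dd^*+d^*d=\theta_\tau,\qquad\text{where }\ \theta_\tau=\lambda+k+t-\epsilon(\tau). \tag{9}
$$

The complex $(K,d^*)$ is exact. Indeed, polynomials without constant term act by zero on Koszul homology, while an invariant $f$ is bijective on $\hat F$.

Put $Z^i=K^i\cap\ker d^*$, so that the sequence $0\to Z^i\to K^i\to Z^{i-1}\to0$ is exact. As $G$-modules, $\mathfrak h^*\otimes\chi^{-1}=\mathbb C\oplus T^*$. Hence
$$
K^i/tK^i\cong\operatorname{Ind}_G^W\big(E\otimes\chi^k\otimes(\Lambda^iT^*\oplus\Lambda^{i-1}T^*)\big).
$$
Induction on $i$ gives $Z^i/tZ^i\cong\operatorname{Ind}_G^W(E\otimes\chi^k\otimes\Lambda^iT^*)$.

Now restrict to the $\tau$-isotypic component. By (9), $d^*d=\theta_\tau\neq0$ on $Z^i$. So $d$ is injective on $Z^i$, the sum $C^i=Z^i+dZ^{i-1}$ is direct, and $C$ is an acyclic subcomplex of $(K,d)$. The map $d^*$ identifies $K^i/C^i$ with $Z^{i-1}/\theta_\tau Z^{i-1}$.

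If $\epsilon(\tau)\neq\lambda+k$, then $\theta_\tau$ is a unit and $K/C=0$. Otherwise $\theta_\tau=t$, and the Euler characteristic of $K/C$ is
$$
\sum_i(-1)^i\,Z^{i-1}/tZ^{i-1}=-\langle\Theta_k,\tau\rangle\,\tau .
$$
Summing over $\tau$ gives (8). ∎

**Proposition 9.** *The module $F(\ell,E,\lambda)$ is reducible if and only if $\lambda\in\Sigma(\ell,E)$. The set $\Sigma(\ell,E)$ is never empty.*

*Proof.* Multiplication by $g$ gives exact sequences of complexes $0\to K_{k+p}(\hat F)\to K_k(\hat F)\to K_k(Q)\to0$. Therefore
$$
\kappa_k(\hat F)-\kappa_{k+p}(\hat F)=\kappa_k(Q)=\sum_i(-1)^i\,Q_{k-i}\otimes\Lambda^i\mathfrak h^*. \tag{10}
$$
By (3) and (8), $\lambda\notin\Sigma(\ell,E)$ if and only if all the $\kappa_k(\hat F)$ vanish.

Suppose that they vanish. If $Q\neq0$, then (10) fails for the least $k$ with $Q_k\ne0$. So $Q=0$.

Conversely, suppose that $Q=0$. Then $\kappa_k(\hat F)$ is periodic in $k$. By (8), it vanishes for all but finitely many $k$, hence for all $k$.

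Finally, $F$ is reducible whenever $\lambda$ is a root of $b_0$, so $\Sigma(\ell,E)\neq\emptyset$. ∎

### 4.3. Spectrum of the angular operator

Suppose that $W$ is real. Then $\ell$ is real and $\chi^2=1$. In orthonormal coordinates, put $r^2=\sum_ix_i^2$ and $\Delta=\sum_iy_i^2$. The standard relation $[\Delta,r^2]=4\mathcal H$ shows that the angular operator
$$
\Omega=(\mathcal H-1)^2-r^2\Delta\in U
$$
commutes with $r^2$. In the plane, $4J_2^2=\Omega-(\sum_s\mu_ss)^2$ [6]. Finding the spectrum of $\Omega$ is thus the general form of the eigenvalue problem for $J_2$ treated in [1].

**Corollary 10.** *The eigenvalues $\nu_i^2$ of $\Omega$ on $I(\ell,E,\lambda)$, counted with algebraic multiplicity, do not depend on $\lambda$. They are given by the identity of formal sums*
$$
\sum_i\big(q^{1+\nu_i}+q^{1-\nu_i}\big)=(1-q^2)\sum_{j\ge0}\binom{j+n-1}{n-1}\sum_\tau\langle\Theta_j,\tau\rangle\dim\tau\;q^{\epsilon(\tau)+j}.
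$$

*Proof.* The characteristic polynomial of $\Omega$ depends polynomially on $\lambda$. It is unchanged by $\lambda\mapsto\lambda+2$, because $r^2$ is a bijection $F_\lambda\to F_{\lambda+2}\cong I(\ell,E,\lambda+2)$ that commutes with $\Omega$. So it is independent of $\lambda$.

Take $g=\Delta$. Then $b_0(\lambda)$ is a nonzero constant multiple of $\prod_i((\lambda-1)^2-\nu_i^2)$. By (7), the coefficient of $q^\lambda$ on the left side is $\dim Q_{-2}$. Taking dimensions in (10) and solving the recurrence gives
$$
\dim Q_{-2}=\sum_{j\ge0}\binom{j+n-1}{n-1}\big(\dim\kappa_{-2-j}(\hat F)-\dim\kappa_{-j}(\hat F)\big).
$$
Since $\Theta_k$ depends only on the parity of $k$, formula (8) identifies this with the coefficient of $q^\lambda$ on the right side. ∎

## 5. Classification and complete reducibility

The preceding results are now combined to prove the two theorems.

### 5.1. Proof of Theorem 1

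By Propositions 6 and 9, the irreducible admissible modules are the $L^\pm(\tau)$ and the $F(\ell,E,\lambda)$ with $\lambda\notin\Sigma(\ell,E)$. Lemma 3 then shows that the modules (a)–(c) are irreducible and that there are no others.

By the same lemma, repetitions can only come from isomorphisms of $H$-modules. The spectrum of $\mathcal H$ is bounded below on $L^+(\tau)$, bounded above on $L^-(\tau)$, and unbounded in both directions on $F$. Thus $L^-(\tau)$ is isomorphic to some $L^+(\tau')$ exactly when it is finite-dimensional, and $F$ is isomorphic to neither. In each of the families $L^\pm$, the extreme level determines $\tau$.

Finally, $F=F(\ell,E,\lambda)$ determines the orbit $W\ell$, as the set of lines $\ell'$ with $F^{\ell'}\ne0$. Once $\ell$ and $\lambda$ are fixed, it determines the $H_\ell$-module $E=F^\ell\cap F_\lambda$, by Lemma 5. Conjugate pairs $(\ell,E)$ give isomorphic modules, again by Lemma 5. ∎

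### 5.2. Proof of Theorem 2

*Regularity implies complete reducibility.* Assume that $\mu$ is regular.

We first show that there is no continuous series. If there were, Proposition 9 would give a module $F$ with a nonzero proper submodule $L$. By Lemma 7, $F/L$ has a highest level, so it receives a nonzero map from some $M^-(\tau)$. This map is injective, by regularity. That is impossible, because the levels of $F$ have bounded dimension and $n\ge2$. The irreducible admissible modules are therefore the $M^\pm(\tau)$, which gives the stated list.

Next we show that every extension $0\to L\to X\to L'\to0$ of two such modules splits. By symmetry, we may take $L'=M^+(\tau)$. Consider the complex $(L\otimes\Lambda\mathfrak h^*,d)$, whose zeroth cohomology is the joint kernel of the annihilation operators. Its first cohomology vanishes in both possible cases:

- If $L=M^-(\tau')$, then $L$ is free over $\operatorname{Sym}\mathfrak h$. The cohomology is concentrated in degree $n\ge2$.
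- If $L=M^+(\tau')$, consider the natural map from the $k$-th level of $L$ to $\operatorname{Hom}(\operatorname{Sym}^k\mathfrak h,\tau')$. It is injective by irreducibility, hence bijective. So $L$ is isomorphic as a $\operatorname{Sym}\mathfrak h$-module to $\mathbb C[\mathfrak h]\otimes\tau'$ with $y$ acting by $\partial_y$, and the Poincaré lemma applies.

By the long exact sequence, $\tau\subset L'$ lifts $W$-equivariantly to a subspace of $X$ killed by $\mathfrak h$. This splits the extension.

Now let $V$ be a finite-dimensional $U$-module. We may assume that $\mathcal H$ has a single generalized eigenvalue $\lambda$ on $V$. Put $X=H\otimes_UV$. By (4), the generalized eigenspaces of $\mathcal H$ at $\lambda\pm k$ have dimension at most $\binom{k+n-1}{n-1}\dim V$.

Every irreducible subquotient of $X$ is admissible, so it is one of the $M^\pm(\tau)$. Comparing growth as $k\to\infty$ shows that $X$ has length at most $2\dim V$. Since all extensions split, $X$ is a direct sum of irreducible admissible modules. By Lemma 3, $V=X_\lambda$ is completely reducible.

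*Complete reducibility implies regularity.* Let $M=M^+(\tau)$, and let $M'$ be its socle. The module $M$ is free over $\mathbb C[\mathfrak h]$. Each irreducible submodule is therefore an infinite-dimensional $L^+(\tau')$, with nonzero levels at all energies in $\epsilon(\tau')+\mathbb Z_{\geq0}$.

Take $\lambda\in\epsilon(\tau)+\mathbb Z$ with large real part, and write $M_\lambda=M'_\lambda\oplus V'$ as $U$-modules. The level $\lambda$ of $HV'$ is $V'$, so $HV'$ contains no irreducible submodule. Hence $V'=0$. This proves that $M/M'$ is finite-dimensional, for every $\tau$.

If $M^+(\tau')$ is reducible, its socle lies in its maximal submodule, so $L^+(\tau')$ is finite-dimensional. Every infinite-dimensional $L^+(\tau')$ therefore equals $M^+(\tau')$.

It follows that $M'$ is a free $\mathbb C[\mathfrak h]$-module of finite codimension in $M$. The determinant of the inclusion vanishes on at most a finite set. As $n\ge2$, it is a nonzero constant, and so $M'=M$. Since $M$ has a unique maximal submodule, it is irreducible. The same holds for $M^-(\tau)$ by symmetry. ∎

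### 5.3. The Calogero case

Let $W=S_n$ act on $\mathbb C^n$. The only line that is an intersection of mirrors is the diagonal. By [16], $H_\ell$ has a nonzero finite-dimensional module exactly when $\mu=r/n$ with $r$ an integer prime to $n$. It then has a single irreducible one, of dimension $|r|^{n-1}$.

For these couplings there is thus one continuous series, of dimension $|r|^{n-1}$. For all other couplings, every finite-dimensional irreducible representation is a level of some $L^\pm(\tau)$.

## 6. Representations in the plane

This section makes the classification explicit for $n=2$. We use the notation $[k]_\mu=k+\mu(1-(-1)^k)$ of [1].

### 6.1. Dihedral groups

Let $W$ be dihedral of order $2m$, with $m\ge2$. The graded characters of the $L^\pm(\tau)$ are known [17], so only family (c) has to be described.

Let $\ell$ be the mirror of a reflection $s$. In $H_\ell$ we have $[v,u]=1+2\mu_ss$. If $ve=0$ and $se=\sigma e$, then $vu^ke=[k]_{\sigma\mu_s}u^{k-1}e$. Finite-dimensional modules thus exist exactly when $\mu_s\in\frac12+\mathbb Z$, and the irreducible ones have dimension $2|\mu_s|$.

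As a virtual character of $G$, $E\otimes(1-T^*)$ telescopes to $\mathbb Ce\otimes(1-T^*)$. By Frobenius reciprocity, the two-dimensional representations of $W$ cancel in $\Theta_k$. Formula (3) then gives the following.

- **$m$ odd.** Here $G=\{1,s\}$, $E$ is unique, and $\Theta_k=\pm(\mathrm{triv}-\mathrm{sgn})$. Hence
$$
\dim I=2m|\mu_s|,\qquad\Sigma=\tfrac12+\mathbb Z .
$$
- **$m$ even.** Here $G=\{\pm1,\pm s\}$, and there are two modules $E$, on which $-1$ acts by $\eta=\pm1$. The constituents of $\Theta_k$ are the linear characters with $\tau(-1)=(-1)^k\eta$. If $\mu'$ is the coupling of the other class of reflections, then
$$
\dim I=m|\mu_s|,\qquad\Sigma=\tfrac{1+\eta}2\pm\tfrac m2(\mu_s+\mu')+2\mathbb Z .
$$

Take $m=2$ and $\mu_x=j+\frac12$ with $j\in\mathbb Z_{\ge0}$. The symmetry algebra of the model of [1] then has irreducible representations of dimension $2j+1$ at every energy outside a discrete set.

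### 6.2. The abstract algebra $sd(2)$

In the oscillator realization, the Casimir operator of $sd(2)$ is a function of $\mathcal H$. That constraint is now dropped.

With $J_\pm=J_1\pm iJ_2$, the algebra $sd(2)$ is generated by $J_\pm$, $J_3$, a central element $\mathcal H$, and commuting involutions $R_x,R_y$. The involutions commute with $J_3$ and anticommute with $J_\pm$. The remaining relations are
$$
[J_3,J_\pm]=\pm J_\pm,\qquad [J_+,J_-]=2J_3(1+\mu_xR_x+\mu_yR_y)-\mathcal H(\mu_xR_x-\mu_yR_y).
$$
The ladder argument below is the usual one. It was applied in [14] to the unitary representations of a related extension of $\mathfrak{su}(2)$.

**Proposition 11.** *Let $\mu_x,\mu_y\in\mathbb C$. The irreducible $sd(2)$-modules of dimension $N+1$ are exactly those with a basis $|0\rangle,\dots,|N\rangle$ in which $\mathcal H=\lambda$ and*
$$
\begin{gathered}
J_+|k\rangle=[N-k]_\beta|k+1\rangle,\qquad J_-|k\rangle=[k]_\alpha|k-1\rangle,\qquad J_3|k\rangle=\big(k+\tfrac{\alpha-\beta-N}2\big)|k\rangle,\\
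R_x|k\rangle=\sigma_x(-1)^k|k\rangle,\qquad R_y|k\rangle=\sigma_y(-1)^{N-k}|k\rangle .
\end{gathered}
$$
*Here $\sigma_x,\sigma_y\in\{\pm1\}$ and $\lambda,\alpha,\beta\in\mathbb C$ are subject to $[k]_\alpha[k]_\beta\ne0$ for $1\le k\le N$ and, with $\varepsilon=(-1)^N$, to*
$$
\alpha+\varepsilon\beta=\sigma_x\mu_x+\varepsilon\sigma_y\mu_y,\qquad
(N+1+\alpha+\beta)(\alpha-\varepsilon\beta)=\lambda(\sigma_x\mu_x-\varepsilon\sigma_y\mu_y). \tag{11}
$$
*The characteristic polynomial of $J_2$ is*
$$
\xi\prod_{k=1}^{N/2}\big(\xi^2-k(k+\alpha+\beta)\big)\quad(N\text{ even}),\qquad
\prod_{k=0}^{(N-1)/2}\big(\xi^2-(k+\alpha+\tfrac12)(k+\beta+\tfrac12)\big)\quad(N\text{ odd}),
$$
*and each eigenvalue has a single Jordan block. The operator $J_2$ fails to be diagonalizable exactly when $-(\alpha+\beta)$ is an integer in $[1,N-1]$ for $N$ even, or in $[2,N-1]$ for $N$ odd.*

*Proof.* Let $c_1$ and $c_2$ be the right-hand sides in (11). The relation for $[J_+,J_-]$ reads
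$$
[J_+,J_-]\,|k\rangle=\big(2J_3(1+(-1)^kc_1)-(-1)^kc_2\big)|k\rangle .
$$
The displayed matrices $J_\pm,J_3$ are those of [1] with couplings $(\alpha,\beta)$. They satisfy this relation with $c_1,c_2$ replaced by the left-hand sides in (11), for all complex $\alpha,\beta$, since the identity is polynomial. So (11) guarantees that they define a module. As $J_3$ has simple spectrum, the module is irreducible exactly when no ladder coefficient vanishes.

Conversely, take an irreducible module of dimension $N+1$. The central element $\mathcal H$ acts by a scalar $\lambda$. Choose a common eigenvector $\psi_0$ of $J_3,R_x,R_y$ whose $J_3$-eigenvalue $j_0$ has minimal real part. This fixes $\sigma_x$ and $\sigma_y$.

The vectors $\psi_k=J_+^k\psi_0$ with $0\le k\le N$ form a basis, and $\psi_{N+1}=0$. Summing the commutation relation gives $J_-\psi_k=\phi_k\psi_{k-1}$, where
$$
\phi_k=k(1+c_1-2j_0-k)\quad(k\text{ even}),\qquad \phi_k=c_2-(k+c_1)(2j_0+k-1)\quad(k\text{ odd}).
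$$
We must have $\phi_{N+1}=0$.

- For $N$ odd, this says that $2j_0=c_1-N$. Choose $\alpha,\beta$ with $\alpha-\beta=c_1$ and $(N+1+\alpha+\beta)(\alpha+\beta)=c_2$.
- For $N$ even, it says that $c_2=(N+1+c_1)(2j_0+N)$. Choose $\alpha,\beta$ with $\alpha+\beta=c_1$ and $\alpha-\beta=2j_0+N$.

In both cases (11) holds and $2j_0=\alpha-\beta-N$. The $\phi_k$ depend only on $j_0,c_1,c_2$, so they equal $[k]_\alpha[N+1-k]_\beta$. They are nonzero for $1\le k\le N$, by irreducibility. Rescaling the $\psi_k$ gives the stated form.

For $\alpha,\beta>-1/2$, the eigenvalues of $J_2$ were computed in [1, Section 3.2] and are the roots of the stated polynomials. The formulas extend to all $\alpha,\beta$ by polynomiality.

The matrix of $J_2$ is tridiagonal with nonzero off-diagonal entries, so its eigenspaces are one-dimensional. It is therefore diagonalizable exactly when the roots are distinct. For $N$ even, roots with indices $0\le k<k'\le N/2$ coincide when $\alpha+\beta=-(k+k')$. For $N$ odd, no root is zero, by irreducibility, and roots with indices $0\le k<k'\le(N-1)/2$ coincide when $\alpha+\beta=-(k+k'+1)$. This gives the last assertion. ∎

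The series of [1] is the case $\sigma_x=\sigma_y=1$, $(\alpha,\beta)=(\mu_x,\mu_y)$ and $\lambda=N+1+\mu_x+\mu_y$.

## 7. Conclusion

For every finite reflection group and all couplings, the finite-dimensional irreducible representations of the symmetry algebra of the Dunkl oscillator are the levels of the irreducible lowest and highest weight modules, together with the continuous series. Energy quantization fails exactly when one of the transverse algebras $H_\ell$ has a nonzero finite-dimensional module. Complete reducibility fails exactly when the couplings are not regular.

The classification takes as input the irreducible lowest weight modules of $H$ and of the $H_\ell$. Their graded characters, which give the dimensions of the representations, are not computed here. We have also not determined which of the representations are unitary.

## References

1. V. X. Genest, M. E. H. Ismail, L. Vinet and A. Zhedanov, *The Dunkl oscillator in the plane II: representations of the symmetry algebra*, arXiv:1302.6142.
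2. V. X. Genest, M. E. H. Ismail, L. Vinet and A. Zhedanov, *The Dunkl oscillator in the plane I: superintegrability, separated wavefunctions and overlap coefficients*, arXiv:1212.4459.
3. V. X. Genest, L. Vinet and A. Zhedanov, *The Dunkl oscillator in three dimensions*, arXiv:1312.3877.
4. P. Etingof and V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002), 243–348.
5. C. F. Dunkl and E. M. Opdam, *Dunkl operators for complex reflection groups*, Proc. London Math. Soc. 86 (2003), 70–108.
6. M. Feigin and T. Hakobyan, *On Dunkl angular momenta algebra*, arXiv:1409.2480.
7. G. Bellamy, M. Feigin and N. Hird, *Two invariant subalgebras of rational Cherednik algebras*, arXiv:2312.13957.
8. V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, *On the category $\mathcal O$ for rational Cherednik algebras*, Invent. Math. 154 (2003), 617–651.
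9. R. Bezrukavnikov and P. Etingof, *Parabolic induction and restriction functors for rational Cherednik algebras*, Selecta Math. 14 (2009), 397–425.
10. G. Bellamy and M. Martino, *Affinity of Cherednik algebras on projective space*, Algebra Number Theory 8 (2014).
11. I. Losev and S. Shelley-Abrahamson, *On refined filtration by supports for rational Cherednik categories $\mathcal O$*, arXiv:1612.08211.
12. S. L. Fernando, *Lie algebra modules with finite-dimensional weight spaces I*, Trans. Amer. Math. Soc. 322 (1990), 757–781; O. Mathieu, *Classification of irreducible weight modules*, Ann. Inst. Fourier 50 (2000), 537–592.
13. C. F. Dunkl, M. F. E. de Jeu and E. M. Opdam, *Singular polynomials for finite reflection groups*, Trans. Amer. Math. Soc. 346 (1994), 237–256.
14. R. Oste and J. Van der Jeugt, *A finite oscillator model with equidistant position spectrum based on an extension of $\mathfrak{su}(2)$*, arXiv:1612.07692.
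15. Yu. Berest, P. Etingof and V. Ginzburg, *Cherednik algebras and differential operators on quasi-invariants*, Duke Math. J. 118 (2003), 279–337.
16. Yu. Berest, P. Etingof and V. Ginzburg, *Finite dimensional representations of rational Cherednik algebras*, arXiv:math/0208138.
17. T. Chmutova, *Representations of the rational Cherednik algebras of dihedral type*, J. Algebra 297 (2006), 542–565.
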